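\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\rest}{{\restriction}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Sealing}{\textsf{Sealing}}

\title{\Sealing\ from iterability by a single ultrapower}
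\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of a theorem of Sargsyan and Trang: in a self-iterable universe with a proper class of Woodin cardinals and a least strong cardinal $\kappa$, collapsing $\kappa^+$ forces \Sealing. Their infinite iteration at $\kappa$ is replaced by one ultrapower and one Skolem hull. With these we verify the Tarski--Vaught criterion for the universally Baire sets inside a derived model. A separate final section handles the possibility that $2^\kappa>\kappa^+$.
\end{abstract}

Reals are members of $\omega^\omega$. Two trees are \emph{$\lambda$-complementing} if their projections partition the reals in every extension by a poset of size less than $\lambda$. A set $A$ is \emph{$\lambda$-universally Baire} ($\lambda$-uB) if $A=p[T]$ for a tree $T$ in such a pair. Its interpretation $A^g$ in such an extension $V[g]$ is $p[T]^{V[g]}$. We write $\Gamma^\infty_g$ for the class of sets that are $\lambda$-uB in $V[g]$ for all $\lambda$, and $\bR_g$ for the reals of $V[g]$.

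\begin{definition}[Woodin]
\Sealing\ asserts the following for all successive set generics $g$ and $h$.
\begin{enumerate}
\item $L(\Gamma^\infty_g,\bR_g)$ satisfies $\mathsf{AD}^+$, and its sets of reals are exactly the members of $\Gamma^\infty_g$.
\item The map $A\mapsto A^h$ extends to an elementary embedding $L(\Gamma^\infty_g,\bR_g)\to L(\Gamma^\infty_{g*h},\bR_{g*h})$.
\end{enumerate}
\end{definition}

Woodin obtained \Sealing\ by a collapse, from a supercompact cardinal and a proper class of Woodin cardinals (see \cite{La04}). A recent preprint of Poveda \cite{Po} dispenses with the collapse. Sargsyan and Trang \cite{ST} showed that a strong cardinal can replace the supercompact if $V$ knows how to iterate itself. Their construction is the one still used in \cite{PTS}, and M\"uller and Sargsyan \cite{MuSa} adapted it to reprove Woodin's theorem.

We recall the hypothesis of \cite{ST}. Write $Q|\delta$ for $H_\delta^Q$. All extenders $E$ are short, have inaccessible length $\gamma$, and satisfy $V_\gamma\subseteq\Ult(V,E)$ in the model from which they are taken. An \emph{iteration} is a stack of normal trees built from such extenders, and $\pi\cT$ is the copy of $\cT$ under $\pi$ (see \cite{IT}). Let $\Psi$ be a strategy for iterations of $V$ of any length, and let $F\subseteq\mathrm{Ord}$. For inaccessible $\theta$, let $W_\theta$ be $V|\theta$ with predicates for the restrictions of $F$, of $\Psi$ and of the class of extenders. A \emph{hull} is a pair $(Q,\pi)$ such that $Q$ is countable and transitive and $\pi:Q\to W_\theta$ is elementary for some inaccessible $\theta$.

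\begin{definition}
$\Psi$ is \emph{generically universally Baire} if there are $F$ and a formula $\phi$ with the following properties. Let $(Q,\pi)$ be a hull, let $h\in V$ be $Q$-generic, and let $\cT\in Q[h]$ be an iteration of $Q|\delta$, where $\delta$ is inaccessible in $Q$.
\begin{enumerate}
\item[\rm(G1)] If $\cT$ has limit length and $\pi\cT$ is by $\Psi$, then $\Psi(\pi\cT)\in Q[h]$.
\item[\rm(G2)] $\pi\cT$ is by $\Psi$ if and only if $Q[h]\models\phi[\cT]$.
\end{enumerate}
$\mathsf{UBH}$ says that no normal tree on $V$ has two cofinal well-founded branches. \emph{Self-iterability} says that $V$ has a generically universally Baire strategy and that $\mathsf{UBH}$ holds in every set generic extension.
\end{definition}

\begin{theorem}[{\cite[Theorem 0.4]{ST}}]\label{main}
Suppose that self-iterability holds, that there is a proper class of Woodin cardinals, and that $\kappa$ is the least strong cardinal. Then $\Coll(\omega,\kappa^+)$ forces \Sealing.
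\end{theorem}

The proof in \cite{ST} realizes $L(\Gamma^\infty,\bR)$ as the derived model of a direct limit. That limit comes from an $\omega\times\omega$ array of models, in which genericity iterations alternate with ultrapowers at the images of $\kappa$. One has to show that the strategies cohere along the array, and then compare two such arrays.

We use no representation of $L(\Gamma^\infty,\bR)$. The derived model of a hull embeds elementarily into $L(\Gamma,\bR)$, where $\Gamma$ is the pointclass generated by the strategy of the hull. A hull $P$ and its ultrapower $M=\Ult(P,E)$ generate the same $\Gamma$, and hence so does every model between them. An existential statement can therefore be witnessed over a model between $P$ and $M$ whose relevant part has become countable. This gives the Tarski--Vaught criterion, and \Sealing\ follows. The proof works for any strong $\kappa$ and uses $\mathsf{UBH}$ only in $V$.

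Sections \ref{sec:prelim}--\ref{sec:main} prove the theorem when $2^\kappa=\kappa^+$. This is also the case that the construction in \cite[Section 5]{ST} covers, since it uses countable hulls containing all of $H_{\kappa^+}^V$. Section \ref{sec:plus} removes the assumption on cardinal arithmetic. Only that section uses the structure theory of $\mathsf{AD}_\bR$.

Several ingredients are borrowed. Lemmas \ref{real} and \ref{codes} are versions of \cite[Lemma 4.2, Theorem 2.2 and Lemma 4.4]{ST}, and we prove them here. The genericity iteration in Section \ref{sec:dm} is of the usual kind \cite{St07}, and computing a derived model from a strategy is familiar from hod mice \cite{Sa}. Exploiting a strong cardinal after collapsing its power set goes back to Woodin and Wilson \cite{Wi18}. Passing to $\kappa^+$ by counting ordinal definable sets follows an idea of Wilson \cite{Wi17}. A related use of homogeneity systems and ordinal definability appears in \cite{KMS}.

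The hypotheses of Theorem \ref{main} are in force throughout, and $\Psi$, $F$ and $\phi$ are fixed.

\section{Hulls, derived models and sharps}\label{sec:prelim}

We identify a subset of $\HC$ with the set of reals coding its members. A set is \emph{projective in} $A$ if it is definable with parameters over $(\HC,\in,A)$. By $\mathsf{UBH}$, a normal tree on $V$ is by $\Psi$ exactly when all its models are well-founded. For a countable tree based on $V|\delta$, it suffices to check this on $V|\theta$ for one inaccessible $\theta>\delta$.

Let $\lambda$ be a limit of Woodin cardinals, and call a generic extension \emph{small} if its poset has size less than $\lambda$. For a generic $G\subseteq\Coll(\omega,{<}\lambda)$ put $\bR^*=\bigcup_{\alpha<\lambda}\bR_{G\rest\alpha}$. If $A$ is $\lambda$-uB in some $V[G\rest\alpha]$, let $A^*\subseteq\bR^*$ be the union of its interpretations. The sets $A^*$ form $\Hom^*$, and $L(\Hom^*,\bR^*)$ is the \emph{derived model}. We use the following standard facts. See \cite[Section 7.2]{Out} for (F1), and \cite{St09,La04} for the others.

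\begin{enumerate}
\item[(F1)] (Woodin) Let $R$ be a countable transitive model of $\mathsf{ZFC}$ in which $\delta>\eta$ is Woodin. Suppose $R$ has an $(\omega_1+1)$-strategy for normal trees based on $R|\delta$ and above $\eta$. Then every real is generic over the last model of some such countable tree by the strategy, for a poset whose size is the image of $\delta$.
\item[(F2)] (Woodin) The derived model satisfies $\mathsf{AD}^+$, and its set of reals is $\bR^*$.
\item[(F3)] (Martin, Steel, Woodin) A set projective in a $\lambda$-uB set $A$ is $\lambda$-uB. In small extensions and in $V(\bR^*)$, its interpretation is given by the same definition applied to the interpretation of $A$. Every $\lambda$-uB set has a $\lambda$-uB scale.
\item[(F4)] (Homogeneity) $V(\bR^*)$ is a symmetric collapse of each small extension $V[h]$ that it contains. So its statements about members of $V[h]$ are decided in $V[h]$, and the sets of ordinals it defines from them lie in $V[h]$. Conversely, if an increasing $\omega$-chain of small extensions eventually makes each $\alpha<\lambda$ countable, then the union of their reals is $\bR^*$ for some $G$.
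\end{enumerate}

Sharps let us treat these models as first order structures on their pointclasses. Suppose $\Gamma$ is a family of sets of reals such that $\bigcup\Gamma$ is the set of reals of $L(\Gamma)$ and $\Gamma$ contains their singletons. Let $\fA(\Gamma)$ be the structure with universe $\Gamma$ that has, for each formula $\chi$, the relation
\[
\{\vec A: L(\Gamma)\models\chi[\vec A,\Gamma,\vec\nu\,]\},
\]
where $\vec\nu$ is an increasing tuple of Silver indiscernibles. Reals are represented by their singletons. Every member of $L(\Gamma)$ is definable from $\Gamma$, members of $\Gamma$ and indiscernibles. So the usual Skolem hull argument gives two facts.

\begin{enumerate}
\item[(S1)] Every elementary map $\fA(\Gamma)\to\fA(\Gamma')$ extends to an elementary map $L(\Gamma)\to L(\Gamma')$ that sends $\Gamma$ to $\Gamma'$.
\item[(S2)] If $\mathfrak B\prec\fA(\Gamma)$ has set of reals $X$, then $A\mapsto A\cap X$ is an isomorphism from $\mathfrak B$ onto $\fA(\{A\cap X:A\in\mathfrak B\})$.
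\end{enumerate}

An ordinal $\lambda$ of a hull $Q$ is \emph{good} if, in $Q$, it is a limit of Woodin cardinals, has cofinality $\omega$, and lies below a Woodin cardinal. Generics over hulls are always taken in $V$.

\begin{lemma}\label{real}
Let $(Q,\pi)$ be a hull and $\cU$ a countable iteration based on some $Q|\delta$, with $\pi\cU$ by $\Psi$. Let $i:Q\to Q'$ be its embedding. Then there is a hull $(Q',\sigma)$ with $\sigma i=\pi$.
\end{lemma}

\begin{proof}
Let $i':V\to V'$ be the embedding of $\pi\cU$. The copy map $Q'\to i'(W_\theta)$ composes with $i$ to give $i'(\pi)$. As $Q'$ and $i$ are countable in $V'$, absoluteness of well-foundedness puts a map with this property in $V'$. Now use the elementarity of $i'$.
\end{proof}

\section{Coding universally Baire sets}\label{sec:codes}

Let $\rho:R\to V|\delta$ be elementary, with $R$ countable and transitive and $\delta$ inaccessible. Let $\Psi^\rho$ be the set of countable iterations $\cS$ of $R$ such that $\rho\cS$ is by $\Psi$, and let $\Sigma^\rho$ be the set of normal trees in $\Psi^\rho$. A \emph{code} is a triple $c=(\rho,\chi,z)$, where $\chi$ is a formula and $z\in\HC$. It defines the set
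\[
A_c=\{x:(\HC,\in,\Sigma^\rho)\models\chi[x,z]\}.
\]
We say that $\rho$ and $c$ are \emph{below} any ordinal greater than $\delta$. For an embedding $k$ we put $kc=(k\rho,\chi,z)$.

In a generic extension $Q[h]$ of a hull $(Q,\pi)$ we make the same definitions for $\rho:R\to Q|\delta$, with ``is an iteration satisfying $\phi$'' in place of ``is by $\Psi$''. By (G2),
\begin{equation}\label{correct}
(\Psi^\rho)^{Q[h]}=\Psi^{\pi\rho}\cap\HC^{Q[h]}.
\end{equation}

\begin{lemma}\label{codes}
Let $(Q,\pi)$ be a hull, let $\lambda$ be good in $Q$, and let $h$ be $Q$-generic for a poset of size at most $\eta<\lambda$. The following hold in $Q[h]$.
\begin{enumerate}
\item[\rm(a)] For $\rho$ and $c$ below $\lambda$, the sets $\Psi^\rho$ and $A_c$ are $\lambda$-uB. Their interpretations are given by the same definitions.
\item[\rm(b)] Let $\delta\in(\eta,\lambda)$ be Woodin. Every $\lambda$-uB set is $A_c$ for some $c=(\rho,\chi,z)$ such that $\rho$ maps into $Q|\delta$ and $\chi$ refers only to those $\cS\in\Sigma^\rho$ for which $\rho\cS$ is above $\eta$.
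\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta'>\lambda$ inaccessible in $Q$. We consider elementary maps $\iota:\bar Q[\bar h]\to(Q|\theta')[h]$ with countable transitive domain, in the language with predicates for the ground structure. Bars denote preimages under $\iota$. For any such map, $(\bar Q,\pi\iota)$ is a hull.

(a) Let $T$ be the tree that, given a real $x$, searches for such an $\iota$ with $\rho\in\ran\iota$ and for a generic extension of $\bar Q[\bar h]$ which contains $x$ and satisfies $x\in\Psi^{\bar\rho}$. Define $T'$ likewise with $x\notin\Psi^{\bar\rho}$. By \eqref{correct} for $\bar Q$, the two projections are disjoint in $Q[h]$, and hence in its extensions. In a small extension, L\"owenheim--Skolem and \eqref{correct} put each member of $\Psi^\rho$ in $p[T]$ and each other real in $p[T']$. The assertion about $A_c$ follows by (F3).

(b) Let $A=p[T]$, where $T,T'\in(Q|\theta')[h]$ are $\lambda$-complementing. Choose $\iota\in Q[h]$ with $T,T',\eta,\delta$ in its range, and let $\rho=\iota\rest(\bar Q|\bar\delta)$. Suppose $\cS\in\Sigma^\rho$ is above $\bar\eta$ and has a last model. Then $\cS$ and $\iota\cS$ act on $\bar Q[\bar h]$ and $Q[h]$ with well-founded models, because $\pi\iota\cS$ is by $\Psi$. Let $i^{\cS}$ and $i$ be their embeddings.

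If $x\in p[i^{\cS}(\bar T)]$, then $x\in p[i(T)]$ by copying. This set is disjoint from $p[i(T')]\supseteq p[T']$, so $x\in A$. Symmetrically, $x\in p[i^{\cS}(\bar T')]$ implies $x\notin A$. By (G1) and (G2), $\phi$ defines in $Q[h]$ a strategy to which (F1) applies. So each real falls under one of these two cases for some $\cS$. Thus $x\in A$ if and only if $x\in p[i^{\cS}(\bar T)]$ for some $\cS\in\Sigma^\rho$ above $\bar\eta$.
\end{proof}

\begin{corollary}\label{local}
If $\lambda$ is a limit of Woodin cardinals of cofinality $\omega$ and $V[h]$ is a small extension, then $\Gamma^\infty_h$ is the class of $\lambda$-uB sets of $V[h]$.
\end{corollary}

\begin{proof}
Let $\lambda<\lambda'$ be good in a hull. Part (b) at $\lambda$ and part (a) at $\lambda'$ show that $\lambda$-uB sets of its small extensions are $\lambda'$-uB. By elementarity the same holds over $V$.
\end{proof}

\section{The derived model of a hull}\label{sec:dm}

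Let $(Q,\pi)$ be a hull and let $\lambda$ be good in $Q$. We abbreviate $\pi\rest(Q|\delta)$ by $\pi\rest\delta$, and define in $V$
\[
\Gamma^\pi_\lambda=\{A\subseteq\bR: A\text{ is projective in }\Sigma^{\pi\rest\delta}\text{ for some $Q$-inaccessible }\delta<\lambda\}.
\]
Fix a symmetric collapse $Q(\bR^*)$ at $\lambda$. By Lemma \ref{codes}, its $\Hom^*$ consists of the sets $A_c^*$ for codes $c$ below $\lambda$.

\begin{theorem}\label{dm}
The map $e_\pi:A^*_c\mapsto A_{\pi c}$ is an elementary embedding of $\fA(\Hom^*)$, as computed in $Q(\bR^*)$, into $\fA(\Gamma^\pi_\lambda)$. Moreover:
\begin{enumerate}
\item[\rm(a)] $\Psi^{\pi\rest\delta}\in\Gamma^\pi_\lambda$ for each $Q$-inaccessible $\delta<\lambda$.
\item[\rm(b)] Suppose $\nu<\lambda$ and $T,T'\in Q$ are trees whose projections partition $\nu^\omega$ in $Q(\bR^*)$. Then $e_\pi(p[T])=\{u\in\nu^\omega:\pi\circ u\in p[\pi(T)]\}$.
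\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Gamma=\Gamma^\pi_\lambda$. Fix a small extension $Q[h]\subseteq Q(\bR^*)$ containing any finitely many given codes. Let $\delta_0<\delta_1<\cdots$ be Woodin cardinals of $Q$, cofinal in $\lambda$ and above the size of the poset for $h$. Take a large $\xi$ and a countable $H\prec V_\xi$ containing these objects, $\pi$ and $W_\theta$. Enumerate $\bR\cap H$ as $(x_n:n<\omega)$.

Start with $Q_0=Q$ and $h_0=h$. The \emph{$n$th window} is the interval between the images of $\delta_n$ and $\delta_{n+1}$ in $Q_n$. Use (F1) to choose a normal tree $\cU_n\in H$ on $Q_n$ in the $n$th window, with last model $Q_{n+1}$, such that $x_n$ is generic over $Q_{n+1}[h_n]$. Branches are chosen so that the $\pi$-copy of the normal tree $\cU_{<n+1}=\cU_0{}^\frown\cdots{}^\frown\cU_n$ is by $\Psi$. Then choose $h_{n+1}\in H$, generic over $Q_{n+1}$ for the collapse of the image of $\delta_{n+1}$, with $h_n,x_n\in Q_{n+1}[h_{n+1}]$.

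The union $\cU$ of these trees has only one cofinal branch, which $\Psi$ must choose. Let $Q_\omega$ be the resulting model, with embeddings $i_n:Q_n\to Q_\omega$, and put $i=i_0$. Each $i_n$ lifts to $Q_n[h_n]\to Q_\omega[h_n]$. By (F4), $\bR\cap H$ is the set of reals of a symmetric collapse of $Q_\omega[h]$ at $i(\lambda)$. Call its pointclass $\Hom^*_\omega$.

\begin{claim}
There is a hull $(Q_\omega,\sigma)$ with $\sigma i=\pi$ such that, for every countable normal tree $\cS\in H$ on $Q_n$ in the $n$th window,
\[
\sigma i_n\cS\text{ is by }\Psi\iff\pi(\cU_{<n}{}^\frown\cS)\text{ is by }\Psi.
\]
\end{claim}

To see this, let $(Q^+,\pi^+)$ be the hull obtained by collapsing $H\cap W_\theta$, and write $\pi=\pi^+\bar\pi$. Apply Lemma \ref{real} to the tree $\bar\pi\cU$ on $Q^+$. Let $\sigma$ be the copy map from $Q_\omega$ into its last model, followed by the map from that lemma.

Suppose $\sigma i_n\cS$ is by $\Psi$. The map $\sigma i_n$ factors through the copy map on $Q_n$, so $\bar\pi(\cU_{<n}{}^\frown\cS)$ has well-founded models on $Q^+$. By elementarity of $H$, the same is true of $\pi(\cU_{<n}{}^\frown\cS)$ on $W_\theta$. This tree is normal, so it is by $\Psi$.

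If the converse fails, consider the first limit stage at which $\sigma i_n\cS$ departs from $\Psi$. By (G1), the branch that $\Psi$ chooses there lies in some $Q_\omega[h_m]$, and hence in $H$. By the direction just proved, $\Psi$ chooses the same branch in $\pi(\cU_{<n}{}^\frown\cS)$. This contradiction proves the claim.

We next show that
\begin{equation}\label{hom}
\Hom^*_\omega=\{A\cap H:A\in\Gamma\cap H\}.
\end{equation}
Let $\delta<\lambda$ be inaccessible in $Q$. The map $i\rest\delta$ is determined by some $\cU_{<n}$, so it lies in $H$ and hence in some $Q_\omega[h_m]$. By Lemma \ref{codes}(a) and \eqref{correct} for $(Q_\omega,\sigma)$, we get $\Psi^{\pi\rest\delta}\cap H\in\Hom^*_\omega$. With (F3), this gives the inclusion from right to left.

Conversely, a set $B\in\Hom^*_\omega$ interprets a set that is $i(\lambda)$-uB in some $Q_\omega[h_n]$. That set belongs to $Q_n[h_n]$ and is fixed by $i_n$. Apply Lemma \ref{codes}(b) to it in the $n$th window of $Q_n[h_n]$. We obtain a code $c=(\rho,\chi,z)$ with $B=A^*_{i_nc}$. By \eqref{correct} and the claim, $B$ is definable over $\HC\cap H$ from the trace on $H$ of
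\[
\{\cS:\rho\cS\text{ is in the $n$th window and }\cU_{<n}{}^\frown\rho\cS\in\Sigma^{\pi\rest\delta_{n+1}}\}.
\]
This set belongs to $\Gamma\cap H$, so \eqref{hom} follows by elementarity of $H$. Since $\Psi^{\pi\rest\delta}\cap H\in\Hom^*_\omega$, (a) follows too.

Being a hull, $Q_\omega$ is iterable by a measure above $i(\lambda)$. So its symmetric collapse computes $\fA(\Hom^*_\omega)$ correctly. By \eqref{hom} and (S2), this structure is isomorphic to $\fA(\Gamma)\cap H$. For a code $c\in Q[h]$ we have $A^*_{ic}=A_{\pi c}\cap H$, because $\sigma i=\pi$. Using (F4) and $i:Q[h]\to Q_\omega[h]$, we conclude that
\[
\fA(\Hom^*)\models\psi[A_c^*]\iff\fA(\Hom^*_\omega)\models\psi[A^*_{ic}]\iff\fA(\Gamma)\models\psi[A_{\pi c}],
\]
and likewise for tuples of codes. So $e_\pi$ is well defined and elementary.

For (b), choose $h$ so that $\nu$ is countable in $Q[h]$ and $p[T]=A_c^*$ with $c\in Q[h]$. On $\nu^\omega\cap H$, the trees $i(T)$ and $i(T')$ project to $A_{\pi c}$ and its complement. The map $\sigma$ agrees with $\pi$ on $\nu$ and carries these trees into $\pi(T)$ and $\pi(T')$, whose projections are disjoint. So the required equality holds on $H$, and hence in $V$.
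\end{proof}

By (S1), $e_\pi$ extends to an elementary embedding of the derived model of $Q$ into $L(\Gamma^\pi_\lambda)$. We use the same name for the extension.

\section{Proving Theorem \ref{main}}\label{sec:main}

We derive Theorem \ref{main} from the following statement.

\begin{theorem}\label{elem}
Let $\lambda>\kappa$ be a limit of Woodin cardinals of cofinality $\omega$.
\begin{enumerate}
\item[\rm(a)] If $\bP\in V_\lambda$, $h\subseteq\bP$ is generic and $(\kappa^+)^V$ is countable in $V[h]$, then $A\mapsto A^*$ is elementary from $\fA(\Gamma^\infty_h)$ to $\fA(\Hom^*)$.
\item[\rm(b)] Every set of reals in the derived model at $\lambda$ belongs to $\Hom^*$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{elem}]
Let $V[h]\subseteq V[h*h']$ be generic extensions in which $(\kappa^+)^V$ is countable. Take $\lambda$ large, and form a symmetric collapse of $V[h*h']$ at $\lambda$. Clause 1 of \Sealing\ for $V[h]$ follows from (a), (b), (F2) and (S1). Both $\fA(\Gamma^\infty_h)$ and $\fA(\Gamma^\infty_{h*h'})$ embed elementarily into $\fA(\Hom^*)$, and $(A^{h'})^*=A^*$. So $A\mapsto A^{h'}$ is elementary between them, and (S1) gives clause 2.
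\end{proof}

It suffices to prove Theorem \ref{elem} in a hull $(P,\pi)$. From now on $\kappa$, $\lambda$ and $\bP$ are objects of $P$, and $h$ is $P$-generic. We may assume that $P$ has two good ordinals above $\lambda$. Put
\[
\Gamma=\Gamma^\pi_\lambda,\qquad\Gamma[h]=\{A_{\pi c}:c\in P[h]\text{ is a code below }\lambda\}.
\]
By Corollary \ref{local}, Theorem \ref{dm} and (S2), part (a) reduces to showing that $\Gamma[h]$ is the universe of an elementary substructure of $\fA(\Gamma)$.

We set up the Tarski--Vaught test. Since $\Gamma[h]$ is closed under finite joins, one parameter is enough. Suppose that $A=A_{\pi c}\in\Gamma[h]$ and $\fA(\Gamma)\models\exists B\,\psi[A,B]$. We must find a witness in $\Gamma[h]$. By Theorem \ref{dm} and homogeneity, there are $\eta<\lambda$ and a $\Coll(\omega,\eta)$-name $\dot d\in(P|\lambda)[h]$ for a code such that
\begin{equation}\label{witness}
\fA(\Gamma)\models\psi[A,A_{\pi\dot d_y}]\quad\text{for every $P[h]$-generic }y\in\eta^\omega.
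\end{equation}
Choose a $P$-inaccessible $\gamma<\lambda$ such that these codes are below $\gamma$, and $P|\gamma$ contains $\bP$, $\eta$, names for $c$ and $\dot d$, and a Woodin cardinal above $|\bP|$. As $\kappa$ is strong, $P$ has an extender $E$ with critical point $\kappa$ and length $\gamma$. Let
\[
j:P\to M=\Ult(P,E),\qquad j^*:V\to V^*=\Ult(V,\pi(E)),
\]
and let $\pi^*:M\to j^*(W_\theta)$ be the copy map. Then $M|\gamma=P|\gamma$, the maps $\pi^*$ and $\pi$ agree on this set, and $\pi^*j=j^*\pi=j^*(\pi)$. The map $j$ fixes all inaccessibles and all good ordinals above $\gamma$.

The model $V^*$ is closed under $\omega$-sequences, satisfies our hypotheses, and has the same sets of reals as $V$. Thus $(M,\pi^*)$ is a hull in $V^*$, and the preceding sections apply to it there. Everything attached to a map into $j^*(W_\theta)$ is computed in $V^*$.

\begin{lemma}\label{sandwich}
If $k:N\to M$ is elementary and $\ran j\subseteq\ran k$, then $\Gamma^{\pi^*k}_{k^{-1}(\lambda)}=\Gamma^\pi_\lambda$. The same holds at every larger good ordinal. Also $A_{\pi^*d}=A_{\pi d}$ for all codes $d$ below $\gamma$.
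\end{lemma}

\begin{proof}
A pullback of a strategy is projective in that strategy. Hence
\[
\Gamma^\pi_\lambda=j^*(\Gamma^\pi_\lambda)=\Gamma^{\pi^*j}_\lambda\subseteq\Gamma^{\pi^*k}_{k^{-1}(\lambda)}\subseteq\Gamma^{\pi^*}_\lambda.
\]
Let $\delta\in(\gamma,\lambda)$ be inaccessible in $P$, and let $\cS$ be a countable normal tree on $M|\delta$. If the stack $\langle E\rangle^\frown\cS$ belongs to $\Psi^{\pi\rest\delta}$, then $\pi^*\cS$ has well-founded models on $V^*$. So $\cS\in\Sigma^{\pi^*\rest\delta}$, by $\mathsf{UBH}$ in $V^*$. Both conditions on $\cS$ describe strategies, so they are equivalent. By Theorem \ref{dm}(a), $\Sigma^{\pi^*\rest\delta}\in\Gamma^\pi_\lambda$, and all the inclusions above are equalities.

Now let $\delta<\gamma$. A countable normal tree based on $V|\pi(\delta)$ that is by $\Psi$ has well-founded models on the inner model $V^*$, and so it is by $j^*(\Psi)$. Thus the two strategies agree on such trees, which gives the last assertion.
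\end{proof}

\begin{lemma}\label{tv}
If $(2^\kappa)^P$ is countable in $P[h]$, then $\Gamma[h]$ contains a witness.
\end{lemma}

\begin{proof}
By \eqref{witness}, Lemma \ref{sandwich} and Theorem \ref{dm} for $M$,
\begin{equation}\label{inM}
M[h]\models\text{``}\Coll(\omega,\eta)\text{ forces that }\fA(\Hom^*)\models\psi[A_c^*,A_{\dot d}^*]\text{''}.
\end{equation}
In $P[h]$ there are only countably many functions $f:P|\kappa\to P|\kappa$ from $P$. So $P[h]$ has a countable set $X\subseteq P|\gamma$ such that
\begin{itemize}
\item $X$ contains $\bP$, $\eta$ and the names for $c$ and $\dot d$, and is closed under pairs;
\item $j(f)(a)\in X$ whenever $f$ is such a function, $a\in X$ and $j(f)(a)\in P|\gamma$;
\item $h\cap X$ meets every dense subset of $\bP$ that belongs to $X$.
\end{itemize}
By \L o\'s's theorem, $\{j(f)(a):f\in P,\ \operatorname{dom}f=P|\kappa,\ a\in X\}$ is elementary in $M$. It contains $\ran j$, and its intersection with $P|\gamma$ is $X$. Let $k:N\to M$ invert its collapse. Then $\bar h=k^{-1}[h]$ is $N$-generic, and $k$ lifts to $N[\bar h]\to M[h]$.

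The collapse of $X$ is countable in $P[h]$. So $P[h]$ contains a $y$ that is $N[\bar h]$-generic for $\Coll(\omega,k^{-1}(\eta))$. Let $\bar d$ be the value of $k^{-1}(\dot d)$ at $y$. The code $d=k\bar d$ belongs to $P[h]$, since only the part of $k$ with range $X$ is needed to compute it. Pull \eqref{inM} back to $N[\bar h]$, and apply Theorem \ref{dm} to $(N,\pi^*k)$. By Lemma \ref{sandwich}, the result is $\fA(\Gamma)\models\psi[A,A_{\pi d}]$.
\end{proof}

\begin{lemma}\label{nonew}
$L(\Gamma)$ satisfies $\mathsf{AD}^++\mathsf{DC}$, and all its sets of reals belong to $\Gamma$.
\end{lemma}

\begin{proof}
Theorem \ref{dm} and (F2) give $\mathsf{AD}^+$. Apply Lemma \ref{tv} with $\bP=\Coll(\omega,2^\kappa)$. It shows that $(L(\Gamma),\Gamma)$ has the same theory as the model that $P[h]$ builds from its $\lambda$-uB sets. Those sets are closed under countable joins in $P[h]$. Hence $L(\Gamma)$ satisfies $\mathsf{DC}$ and ``$\Gamma$ is closed under countable joins''.

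Suppose $B\in L(\Gamma)$ is a set of reals outside $\Gamma$. By Wadge's lemma, every member of $\Gamma$ reduces to $B$. Since $L(\Gamma)$ contains all reals, it then contains every $\omega$-sequence from $\Gamma$. But $P$ is countable, so $\Gamma$ has a Wadge cofinal $\omega$-sequence. Its join is a member of $\Gamma$ to which all members of $\Gamma$ reduce. This is impossible in a class closed under projective definitions.
\end{proof}

This proves Theorem \ref{elem}(b), and it proves (a) whenever $h$ makes $2^\kappa$ countable. In particular, the proof of Theorem \ref{main} is complete if $2^\kappa=\kappa^+$.

\section{From $2^\kappa$ to $\kappa^+$}\label{sec:plus}

It remains to find a witness in $\Gamma[h]$ when only $(\kappa^+)^P$ is countable in $P[h]$. In Lemma \ref{tv} we closed under all functions on $P|\kappa$. We now show that those which are ordinal definable in a suitable derived model are enough, and that there are at most $\kappa^+$ of them.

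Fix the least good $\lambda'>\lambda$, and put $\bD=L(\Gamma^\pi_{\lambda'})$. By Lemma \ref{nonew} and (F3), both $L(\Gamma)$ and $\bD$ satisfy $\mathsf{AD}^++\mathsf{DC}+{}$``every set of reals is Suslin''. By a theorem of Martin and Woodin they satisfy $\mathsf{AD}_\bR$ (see \cite[Chapter 13]{La23}).

A \emph{measure over} $\xi<\Theta$ is a countably complete ultrafilter on some $\xi^n$. A \emph{tower} is a sequence $(\mu_n:n\geq1)$ of measures on the sets $\xi^n$, each projecting to the earlier ones. It is \emph{complete} if, whenever $Z_n\in\mu_n$ for all $n$, some $b\in\xi^\omega$ has $b\rest n\in Z_n$ for all $n$. A \emph{system} is a map $s$ from the nonempty members of $\omega^{<\omega}$ to measures. It defines the set
\[
B_s=\{x:(s(x\rest n):n\geq1)\text{ is a complete tower}\}.
\]
We use these consequences of $\mathsf{AD}_\bR+\mathsf{DC}$.

\begin{enumerate}
\item[(D1)] Every set of reals is $B_s$ for a system of measures over a single $\xi$ \cite{MaSt}.
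\item[(D2)] Every measure is ordinal definable, and the measures over a fixed $\xi$ are a surjective image of $\bR$ (Kunen, Martin; see \cite{Ke}). We identify a measure with its index in the canonical well-order of $\mathrm{OD}$.
\item[(D3)] Every set of reals has a sharp, and the club filter on $\wp_{\omega_1}(\bR)$ is a normal fine measure \cite{So}. Its image under a surjection $\bR\to X$ is a normal fine measure on $\wp_{\omega_1}(X)$. By uniformization this image does not depend on the surjection, so it is definable from $X$. ``Almost all'' refers to this measure.
\item[(D4)] All subsets of Polish spaces have the Baire property, and well-ordered unions of meager sets are meager.
\end{enumerate}

Call a relation on $\omega$-sequences of ordinals \emph{OD-Suslin} if it is the projection of an ordinal definable tree.

\begin{lemma}[$\mathsf{AD}_\bR+\mathsf{DC}$]\label{suslin}
The set of complete towers and its complement among the sequences of measures are OD-Suslin. The OD-Suslin relations are closed under $\wedge$, $\vee$, ordinal definable continuous substitutions, quantification over numbers and reals, and existential quantification over $\xi^\omega$ for any ordinal $\xi$. The same holds relative to any parameter.
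\end{lemma}

\begin{proof}
A tower is incomplete exactly when the direct limit of its ultrapowers of the ordinals is ill-founded. The search for a descending sequence is an ordinal definable tree.

For completeness of a tower $(\mu_n)$ over $\xi$, let $X=\wp(\xi^{<\omega})$. By the Coding Lemma, (D3) applies to $X$. The tree searches for ordinals $[f_0],[f_1],\dots$ in the resulting ultrapower of $\xi$ such that, for each $n$ and $Z\in\mu_n$, we have $(f_0(S),\dots,f_{n-1}(S))\in Z$ for almost all $S$. Since the measure is countably complete, a branch implies that the tower is complete. If the tower is complete, we get a branch by letting $(f_n(S):n<\omega)$ be the leftmost sequence that threads the sets $\bigcap(\mu_n\cap S)$.

The only nontrivial closure property is universal quantification over reals. This is the second periodicity theorem \cite[6C.3]{Mo}, applied to the scale of leftmost branches. Its proof defines the new norms from the old ones by games on $\omega$. The remaining arguments of the relation enter these games only as parameters, so the proof is unchanged when they are sequences of ordinals.
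\end{proof}

Let $D^P$ be the derived model of $P$ at $\lambda'$. In it, let $\Sigma_\delta$ denote $\Sigma^\rho$ for $\rho$ the identity on $P|\delta$. Then $e_\pi(\Sigma_\delta)=\Sigma^{\pi\rest\delta}$, and $A^*_c$ is uniformly definable from $c$ and $\Sigma_\delta$ for codes $c$ below $\delta$. Put $\mathbf p=(P|\kappa,\Sigma_\kappa)$. Let $\cF$ be the family of subsets of $P|\kappa$ that are ordinal definable from $\mathbf p$ in $D^P$. By homogeneity, $\cF\in P$.

\begin{lemma}\label{thin}
$P\models|\cF|\leq\kappa^+$.
\end{lemma}

\begin{proof}
Fix a $P$-inaccessible $\theta'$ such that $\lambda'$ is good in $P|\theta'$. Consider the elementary maps $\iota:Q\to P|\theta'$ in $P$ such that $Q$ is transitive and of size $\kappa$ in $P$, and $P|\kappa\cup\{\kappa,\lambda'\}\subseteq\ran\iota$. Each $(Q,\pi\iota)$ is a hull. Let $\Gamma_\iota$ be its pointclass at $\iota^{-1}(\lambda')$.

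By Theorem \ref{dm}, $\cF\cap\ran\iota=\cF^Q$ consists of the subsets of $P|\kappa$ that are ordinal definable in $L(\Gamma_\iota)$ from $(P|\kappa,\Sigma^{\pi\rest\kappa})$. This parameter does not depend on $\iota$. The classes $\Gamma_\iota$ are Wadge initial segments of $\Gamma^\pi_{\lambda'}$, so they are linearly ordered, and each is ordinal definable in the model built from a larger one. Hence the sets $\cF\cap\ran\iota$ form a chain. In $P$ they cover $\cF$ and have size at most $\kappa$. The union of such a chain has size at most $\kappa^+$.
\end{proof}

We return to $A$ and $\psi$, and adjust the choices of Section \ref{sec:main}. First, by (F3), fix a code $c'\in P[h]$ for scales on $A_c$ and its complement. Second, by (D1) in $L(\Gamma)$, some witness has the form $B_s$, and $s$ is ordinal definable there from a member of $\Gamma$. This is expressible in $\fA(\Gamma)$. So in place of \eqref{witness} we may choose $\eta$ and $\dot d$ with the following property. For each $P[h]$-generic $y\in\eta^\omega$ there is a system $s$, ordinal definable from $A_{\pi\dot d_y}$ in $L(\Gamma)$, such that $\fA(\Gamma)\models\psi[A,B_s]$. Let $s_y$ be the least one.

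Now choose $\gamma$, $j$, $M$ and $\pi^*$ as before, with $c'$ also below $\gamma$ and named in $P|\gamma$. Let $a\in P|\gamma$ list $\bP$, $\eta$ and the names for $c$, $c'$ and $\dot d$. Let $D^M$ be a derived model of $M[h]$ at $\lambda'$, with $\mathbf p^M$ its version of $\mathbf p$. Theorem \ref{dm} and Lemma \ref{sandwich} give elementary maps
\[
e=e_\pi:D^P\to\bD,\qquad e^*=e_{\pi^*}:D^M\to\bD.
\]
For an ordinal $\alpha\in P$ put $\hat\jmath(\alpha)=e^*(j(\alpha))$. Given $q\in\eta^{<\omega}$, call a member of $\bD$ \emph{$q$-tame} if it is definable in $\bD$ from $q$, $a$, $h$, $e^*(\mathbf p^M)$ and ordinals in $\ran\hat\jmath$. \emph{Tame} means $\emptyset$-tame.

Let $\Delta$ be the class of sets in $D^P$ that are projective in some $\Sigma_\delta$ with $\delta<\lambda$. By Lemma \ref{sandwich}, $\hat\jmath$ sends the Wadge rank of $\Delta$ to that of $\Gamma$. So $\Gamma$ is tame. So are $A$, the two scales, the map $y\mapsto s_y$, and the set $\cM$ of measures of $L(\Gamma)$. By the Coding Lemma, members of $\cM$ are measures of $\bD$, and the two models agree about completeness. In $\bD$ the set $\cM$ is a surjective image of $\bR$, so $\cM^\omega\subseteq\bD$.

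\begin{lemma}\label{count}
In $P[h]$ there is a sequence of countable sets $(\mathcal D_q:q\in\eta^{<\omega})$ such that $\mathcal D_q$ contains every $q$-tame subset of $\eta^{<\omega}$.
\end{lemma}

\begin{proof}
Let $D\subseteq\eta^{<\omega}$ be defined by a formula $\chi$ from the permitted parameters, with ordinals $\hat\jmath(\vec\alpha)$. Since $e^*$ fixes hereditarily countable sets, $\chi$ defines $D$ in $D^M$ from $q,a,h,\mathbf p^M,j(\vec\alpha)$. Let $X$ be the set of $(r,\mathbb Q,v,q',a')\in P|\kappa$ such that
\[
D^P\models\text{``$\chi[v,q',a',h',\mathbf p,\vec\alpha]$ holds for all $(P|\kappa)$-generic $h'\subseteq\mathbb Q$ with $r\in h'$''}.
\]
Then $X\in\cF$, and (F4) gives $D=\{v:\exists r\in h\ (r,\bP,v,q,a)\in j(X)\}$. Let $\mathcal D_q$ consist of all sets of this form with $X\in\cF$. It is countable in $P[h]$ by Lemma \ref{thin}.
\end{proof}

For $t\in\cM^\omega$ and $n<\omega$, let $C_{t,n}$ be the set of reals $x$ such that $t\circ x$ is a complete tower over the same ordinal as $t(n)$. By (D2) in $L(\Gamma)$, we have $C_{t,n}\in\Gamma$. Let $C_t$ be the join of the sets $C_{t,n}$, and let $\Gamma_t\subseteq\Gamma$ be the class of sets projective in some $C_{t,n}$. The next lemma plays the role of Lemma \ref{sandwich}.

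\begin{lemma}\label{cofinal}
There is a countable set $\tau\subseteq\cM$ of tame measures such that $\Gamma_t=\Gamma$ whenever $\tau\subseteq\ran t$.
\end{lemma}

\begin{proof}
Let $\cM^P$ be the set of measures of $L(\Delta)$ in $D^P$, and put $\tau=\hat\jmath[\cM^P]$. Fix a $P$-inaccessible $\delta<\lambda$. In $D^P$, write $\Sigma_\delta=B_s$, where $s$ is a system of measures from $\cM^P$ over one ordinal $\xi$.

We first cover $\ran s$ by the range of a map $f:\nu\to\cM^P$ with $\nu<\lambda'$ and $f\in P\cap D^P$. The system $s$ is ordinal definable in $D^P$ from some $A^*_d$. Fix a name for $d$ in a small collapse. Let $f\in P$ list the measures in $\cM^P$ over $\xi$ that conditions force to be values of the system so defined. By (F4), $D^P$ can define this forcing relation by quantifying over generics, using one $\Sigma_{\delta'}$ to evaluate the codes. So $f\in D^P$.

In $D^P$, let $C=\{u\in\nu^\omega:f\circ u\text{ is a complete tower}\}$. Then $\Sigma_\delta$ is a continuous preimage of $C$. By Lemma \ref{suslin} and homogeneity, $C$ and its complement are the projections of trees $T,T'\in P$. The trees $j(T),j(T')$ do the same for the set $C^M$ defined from $j(f)$ in $D^M$. Apply Theorem \ref{dm}(b) to both hulls, and recall that $\pi^*j=j^*\pi$. For every $u\in\nu^\omega$ we get
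\begin{align*}
u\in e(C)&\iff\pi\circ u\in p[\pi(T)]\iff\pi^*\circ j\circ u\in p[\pi^*(j(T))]\\
&\iff j\circ u\in e^*(C^M)\iff\hat\jmath\circ f\circ u\text{ is a complete tower}.
\end{align*}
So if $\tau\subseteq\ran t$, then $e(C)$ is a continuous preimage of some $C_{t,n}$. The same follows for $e(\Sigma_\delta)=\Sigma^{\pi\rest\delta}$.
\end{proof}

\begin{lemma}\label{tvplus}
If $(\kappa^+)^P$ is countable in $P[h]$, then $\Gamma[h]$ contains a witness.
\end{lemma}

\begin{proof}
We work in $\bD$, where $\eta$ is countable. For $y\in\eta^\omega$, put $\tilde s_y(w)=\mu$ if $s_{y'}(w)=\mu$ for comeager many $y'$ in some neighborhood of $y$. By (D4), $\tilde s_y$ is total provided $y$ meets countably many tame dense sets, and $\tilde s_y=s_y$ for comeager many $y$. Write $B^y$ for $B_{\tilde s_y}$, and let
\[
Z=\{(y,t)\in\eta^\omega\times\cM^\omega:\tilde s_y\text{ is total, }A,B^y\in\Gamma_t\text{ and }\fA(\Gamma_t)\models\psi[A,B^y]\}.
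\]

The structure $\fA(\Gamma_t)$ can be read off uniformly from $C_t^\#$. Moreover, ``$Y=C^\#$'' is a projective property of the sets of reals $Y$ and $C$: it consists of syntactic conditions and the absence of a descending $\omega$-sequence of terms. By (D1) and (D3), $(y,t)\in Z$ therefore says that there is a system $s'$ for which a fixed projective statement holds of $A$, $B^y$, $C_t$ and $B_{s'}$. Lemma \ref{suslin} and the two scales give a tree for $Z$ that is ordinal definable from tame parameters. Let $T$ be the least one, so that $T$ is tame. For $(y,t)\in Z$ let $\ell(y,t)$ be the leftmost branch of $T$ over $(y,t)$.

Almost all $S\in\wp_{\omega_1}(\cM)$ contain $\tau$. For these $S$, Lemma \ref{cofinal} shows that $Z$ is comeager in $\eta^\omega\times S^\omega$. Let $q\in\eta^{<\omega}$ and $u\in\cM^{<\omega}$ have length at least $n$. Say that $(q,u)$ \emph{decides} $n$ if, for almost all $S$, the value $\ell(y,t)\rest n$ is constant on a comeager subset of the neighborhood of $\eta^\omega\times S^\omega$ given by $(q,u)$. This notion has two properties.

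\begin{enumerate}
\item[(i)] Every pair has an extension that decides $n$. Indeed, (D4) gives a suitable extension for almost every $S$. By normality and countable completeness, the least one is the same for almost all $S$.
\item[(ii)] If each $n$ is decided by a pair of initial segments of $y$ and $t$, then $(y,t)\in Z$. Indeed, choose one $S\supseteq\ran t$ that works for all these pairs. Any two of the neighborhoods overlap, so the constant values cohere. They form a branch of $T$ over $(y,t)$.
\end{enumerate}

Using Lemma \ref{count}, choose $y\in\eta^\omega\cap P[h]$ that has an initial segment in every dense member of every $\mathcal D_{y\rest m}$. Enumerate $\tau$ as $(\mu_n:n<\omega)$. We build finite sequences $\emptyset=u_0\subseteq u_1\subseteq\cdots$, each of them $(y\rest m)$-tame for some $m$. If $u_n$ is $(y\rest m)$-tame, then so is
\[
\{q:(q,u)\text{ decides }n\text{ for some }u\supseteq u_n\}.
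\]
This set is dense by (i), so it contains an initial segment $q$ of $y$. Take the least corresponding $u$, and put $u_{n+1}=u^\frown\langle\mu_n\rangle$.

Let $t=\bigcup_nu_n$. Then $(y,t)\in Z$ by (ii), and $\Gamma_t=\Gamma$. So $\fA(\Gamma)\models\psi[A,B^y]$.

It remains to see that $B^y\in\Gamma[h]$. By Lemma \ref{suslin}, $B^y$ and its complement have trees definable from $y$ and tame parameters. Since $y\in M[h]$, these trees are the $e^*$-images of trees in $D^M$, which lie in $M[h]$ by homogeneity. There they are $\lambda'$-complementing. Apply Lemma \ref{codes}(b) in $M[h]$, with a Woodin cardinal between $|\bP|$ and $\gamma$. We obtain a code $d\in(M|\gamma)[h]\subseteq P[h]$ such that
\[
B^y=e^*(A^*_d)=A_{\pi^*d}=A_{\pi d}.\qedhere
\]
\end{proof}

Lemma \ref{tvplus} completes the proof of Theorem \ref{elem}(a), and with it the proof of Theorem \ref{main}.

\end{document}
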